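\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Pf}{\Phi_{\rm fr}}
\newcommand{\Pl}{\Phi_{\rm loc}}
\newcommand{\ut}{\underline\theta}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Sharp spreading and convergence to a travelling wave\\ in local bistable cane toads equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the local cane toads equation with unbounded motility and a bistable non-linearity. Bouin and Henderson proved that its level sets travel a distance of order $t^{3/2}$. We locate them up to $o(t^{1/2})$, which is less than the width of the front. The leading term is $\frac{\sqrt2}{3}(ct)^{3/2}$, where $c$ is the speed of the one-dimensional wave. It is followed by an explicit delay of order $t^{1/2}\log t$, which is twice as large for compactly supported data as for front-like data. We also prove that the solution converges to the one-dimensional wave, evaluated along an explicit phase. In particular, we obtain the optimal values of both constants in the theorem of Bouin and Henderson.
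\end{abstract}

\noindent{\bf Key-Words:} Structured populations, bistable equations, front acceleration, logarithmic delay\\
\noindent{\bf AMS Class. No:} 35K57, 35B40, 35C07, 35Q92

\section{Introduction}

\subsection{The biological model}

When the ability to disperse is heritable, the most mobile individuals gather at the edge of an invasion, and the invasion speeds up. The cane toads in Australia are the best known example. B\'enichou, Calvez, Meunier and Voituriez \cite{BCMV} described this by a density depending on a position $x\in\R$ and on a motility $\theta\in\Theta=[\ut,\infty)$, where $\ut>0$. The motility is the spatial diffusivity, and mutations make it diffuse. We study the local version of their model on $\Omega=\R\times\Theta$:
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\theta u_{xx}+u_{\theta\theta}+f(u), & t>0,\ (x,\theta)\in\Omega,\\
u_\theta(t,x,\ut)=0, & t>0,\ x\in\R,\\
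u(0,\cdot)=u_0, & 0\le u_0\le1.
\end{cases}
\end{equation}
The reaction is bistable, which models a strong Allee effect. The standard example is
\[
f_\alpha(u)=u(u-\alpha)(1-u),\qquad 0<\alpha<\tfrac12 .
\]
For $m\in(0,1)$, the position of the front is
\[
X_m(t)=\sup\{x:\ u(t,x,\theta)\ge m\text{ for some }\theta\in\Theta\}.
\]

\subsection{Motivation}

For $f(u)=u(1-u)$, one has $X_m(t)\sim\frac43t^{3/2}$. This rate was predicted in \cite{BCM} and proved in \cite{BMR,BHR}. It was extended to general diffusivities in \cite{HPS}, and non-local competition was shown in \cite{CHMT} to lower the constant. For bounded traits, a logarithmic delay was found in \cite{BHRdelay}. All these works concern Fisher-KPP reactions and use the growth of small populations.

A bistable reaction kills small populations. Nevertheless, Bouin and Henderson \cite{BH} proved that acceleration persists. They assume that $f$ is Lipschitz and that
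\begin{equation}\label{eq:BH}
f(0)=f(1)=0,\qquad f\ge f_\alpha,\qquad u_0\ge\1_{\R^-\times[\ut,(1+\lambda)\ut]},
\end{equation}
and they show that $\liminf X_m(t)/t^{3/2}\ge\gamma$ if $\lambda\ge\lambda_0$, for some unspecified $\gamma(\alpha)>0$ and $\lambda_0(\alpha,\ut)$. An upper bound of the same order follows from the Fisher-KPP case. To our knowledge, these are the best bounds available, and it was not known whether $X_m(t)/t^{3/2}$ converges.

Much more is known for the bistable equation $u_t=\Delta u+f(u)$ in $\R^N$. An invading solution with compactly supported data converges to a travelling wave located at distance $ct-\frac{N-1}{c}\log t$, up to a shift depending on the direction \cite{Uchiyama,RR2}. Our goal is a description of the same precision for \eqref{eq:main}.

\subsection{Main results}

We assume that $f$ is Lipschitz on $[0,1]$ and that, for some $\beta\in(0,1)$,
\begin{equation}\label{eq:B}
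f(0)=f(1)=0,\qquad f<0\text{ on }(0,\beta),\qquad f>0\text{ on }(\beta,1),\qquad \int_0^1f>0.
\end{equation}
Classical phase plane arguments (see \cite{FM}) give a unique speed $c>0$ and a decreasing profile $U$ with
\[
U''+cU'+f(U)=0,\qquad U(-\infty)=1,\quad U(0)=\tfrac12,\quad U(+\infty)=0.
\]
For $f_\alpha$, the speed is $(1-2\alpha)/\sqrt2$. To go beyond the leading order, we use the usual condition
\begin{equation}\label{eq:N}
f\in C^1([0,1]),\qquad f'(0)<0,\qquad f'(1)<0.
\end{equation}

The initial datum is measurable and vanishes outside $(-\infty,R]\times[\ut,R]$ for some $R>\ut$. Then $u\to0$ as $\theta\to\infty$, so that ``$\ge m$'' may be replaced by ``$=m$'' in the definition of $X_m$. We consider two classes of data.
\begin{itemize}
\item We call $u_0$ \emph{localized} if it has compact support and $u\to1$ locally uniformly as $t\to\infty$.
\item We call $u_0$ \emph{front-like} if $\|(v_0-u_0(x,\cdot))_+\|_{L^1(\Theta)}\to0$ as $x\to-\infty$, for some $v_0:\Theta\to[0,1]$, supported in $[\ut,R]$, such that the solution of
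\begin{equation}\label{eq:1d}
v_t=v_{\theta\theta}+f(v),\qquad v_\theta(t,\ut)=0,\qquad v(0,\cdot)=v_0
\end{equation}
tends to $1$ locally uniformly. If in addition $u_0(x,\cdot)\to v_0$ in $L^1(\Theta)$ as $x\to-\infty$, we say that $u_0$ is \emph{front-like with limit $v_0$}.
\end{itemize}
Under \eqref{eq:B} and \eqref{eq:N}, Fife and McLeod \cite[Theorem 3.2]{FM} proved that $v\to1$ locally uniformly if $v_0=1$ on a long enough interval, and that whenever $v\to1$ there is a number $s(v_0)$ such that
\begin{equation}\label{eq:FM}
\sup_{\theta\in\Theta}|v(t,\theta)-U(\theta-ct-s(v_0))|\to0\qquad\text{as }t\to\infty.
\end{equation}

\begin{thm}\label{thm:position}
Assume \eqref{eq:B}, let $u_0$ be front-like or localized, and fix $m\in(0,1)$. Then
\begin{equation}\label{eq:first}
\lim_{t\to\infty}\frac{X_m(t)}{t^{3/2}}=\frac{\sqrt2}{3}\,c^{3/2}.
\end{equation}
Assume also \eqref{eq:N}. Let $\kappa=1$ for front-like data and $\kappa=2$ for localized data. Then
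\begin{equation}\label{eq:expansion}
X_m(t)=\frac{\sqrt2}{3}(ct)^{3/2}-\frac{\kappa}{\sqrt{2c}}\,t^{1/2}\log t+\sqrt{\frac{ct}{2}}\;S_m(t),
\end{equation}
where $S_m(t)$ stays bounded as $t\to\infty$. Moreover:
\begin{itemize}
\item[(i)] if $u_0$ is front-like with limit $v_0$, then $S_m(t)\to s_*+U^{-1}(m)-\frac1c\log(\pi c^2)$, where $s_*=s(v_0)$;
\item[(ii)] if $u_0$ is localized, then $S_m(t)\to s_*+U^{-1}(m)-\frac2c\log c$, for some $s_*$ independent of $m$.
\end{itemize}
\end{thm}

The step datum in \eqref{eq:BH} falls under (i), so that all three terms of its expansion are determined by one-dimensional problems.

We can also describe the whole solution. Let $Z(x,\theta)\in\R$ and $d(x,\theta)$ be defined by
\begin{equation}\label{eq:Z}
\tfrac13Z^3+\theta Z=x,\qquad d=\theta+Z^2 .
\end{equation}
Throughout the paper $\mu=c/2$. We set $J(z)=\sqrt{\mu/\pi}\int_z^\infty e^{-\mu y^2}dy$ and
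\[
\Pf=\theta-\frac1\mu\log J(Z),\qquad \Pl=d+\frac1\mu\log d .
\]

\begin{thm}\label{thm:profile}
Assume \eqref{eq:B} and \eqref{eq:N}. Let $\Phi=\Pf$ in case (i) of Theorem~\ref{thm:position}, and $\Phi=\Pl$ in case (ii). For every $\eps>0$ there is $A$ such that
\[
|u(t,x,\theta)-U(\Phi(x,\theta)-ct-s_*)|\le\eps
\]
whenever $t\ge A$ and $\theta+|\Phi(x,\theta)-ct|\ge A$.
\end{thm}

The last condition only removes the layer where the front meets the boundary $\theta=\ut$. There the wave does not satisfy the Neumann condition.

Finally, we return to the assumptions of \cite{BH}. By a theorem of Zlato\v s \cite{Zlatos}, there is $\ell_\alpha>0$ such that the solution of $v_t=v_{yy}+f_\alpha(v)$ on $\R$ with datum $\1_{[-\ell,\ell]}$ tends to $1$ locally uniformly if $\ell>\ell_\alpha$. If $\ell\le\ell_\alpha$, it tends uniformly to $0$ or to a stationary solution whose maximum is less than $1$.

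\begin{cor}\label{cor:BH}
Let $f$ be any Lipschitz function and $u_0\le1$ any datum satisfying \eqref{eq:BH}. If $\lambda>\ell_\alpha/\ut$, then for every $m\in(0,1)$,
\[
\liminf_{t\to\infty}\frac{X_m(t)}{t^{3/2}}\ge\frac{(1-2\alpha)^{3/2}}{3\cdot2^{1/4}}.
\]
Both the constant and the range of $\lambda$ are optimal.
\end{cor}

\subsection{Strategy of the proof: constructing the phase}

We write
\[
Lw=\theta w_{xx}+w_{\theta\theta},\qquad \nabla w=(\sqrt\theta\,w_x,\,w_\theta).
\]
These operators obey the same chain and product rules as the usual Laplacian and gradient. The function $d$ comes from the Hamilton-Jacobi analysis of the Fisher-KPP case \cite{BCM,BHR}, and satisfies $|\nabla d|=1$. Our starting point is that, in addition,
\[
Ld=\frac2d .
\]
Thus $L$ acts on functions of $d$ exactly as the radial Laplacian in dimension three. This explains $\kappa=2$.

Instead of sliding a bump as in \cite{BH}, we follow the entire front. Formally, $U(\Phi-ct)$ is an accurate description of a solution when $W=e^{-\mu\Phi}$ solves $LW=\mu^2W$ and $|\nabla\Phi|$ is close to $1$. This is a stationary form of the Hopf-Cole transform used by Roquejoffre and Roussier-Michon \cite{RR1} for almost planar fronts; see also \cite{MN}. The choice $W=e^{-\mu d}/d$ gives $\Pl$. Integrating its translates over a half-line gives $\Pf$, and the integration halves the delay.

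To make this rigorous, we prove a stability estimate which is uniform over a class of phases. It uses sub- and super-solutions of Fife-McLeod type \cite{FM}, with one correction for $|\nabla\Phi|\ne1$ and another for the boundary. The estimate traps $u$ between two shifts of the wave. We then close the gap between the shifts by applying it to other explicit phases. This last step also uses a reflection argument in the spirit of Jones \cite{Jones} and, as in \cite{MN}, a Liouville theorem of Berestycki and Hamel \cite{BeH}.

\subsection{Comments}

For $c=2$, the right-hand side of \eqref{eq:first} is the Fisher-KPP constant $4/3$. At leading order, the Allee effect therefore acts only through the speed of the one-dimensional wave. Unlike in $\R^N$, the limiting shift $s_*$ for localized data is the same in all directions.

Our proofs rest on the comparison principle. They do not address the non-local bistable model, for which acceleration is conjectured in \cite{BH}.

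\subsection*{Outline of the article}

Section~\ref{sec:proof} deduces the results above from Proposition~\ref{prop:main}, which traps $u$ between two waves. Section~\ref{sec:barriers} contains the stability estimate, and Section~\ref{sec:phases} shows that it applies to our phases. Proposition~\ref{prop:main} is proved in Section~\ref{sec:convergence}.

\section{The position of the front - proof of Theorem~\ref{thm:position}}\label{sec:proof}

Let $\Phi:\Omega\to\R$ be continuous. We say that $\Phi$ is a \emph{lower phase} for $u$ if for every $\eps>0$ there is $A$ such that
\[
u\ge U(\Phi-ct)-\eps\qquad\text{whenever }t\ge A.
\]
It is an \emph{upper phase} if for every $\eps>0$ there is $A$ such that
\[
u\le U(\Phi-ct)+\eps\qquad\text{whenever }t\ge A\text{ and }\theta+|\Phi-ct|\ge A.
\]
Both properties pass to uniform limits of $\Phi$. They are also unchanged if we add to $\Phi$ a continuous function that tends to $0$ as $|x|+\theta\to\infty$.

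\begin{prop}\label{prop:main}
Assume \eqref{eq:B} and \eqref{eq:N}.
\begin{itemize}
\item[(a)] If $u_0$ is front-like, then $\Pf-s(v_0)$ is a lower phase, and $\Pf-s$ is an upper phase for some $s$. If $u_0$ has limit $v_0$, we may take $s=s(v_0)$.
\item[(b)] If $u_0$ is localized, there is $s_*$ such that $\Pl-s_*$ is both a lower and an upper phase.
\end{itemize}
\end{prop}

This contains Theorem~\ref{thm:profile}. We take it for granted in the rest of this section.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:position}}]
\emph{Step 1: the minimum of the phases.} For $x>0$, let $\rho(x)=(3x/\sqrt2)^{2/3}$. With $\vartheta=Z^2/d\in(0,1)$, \eqref{eq:Z} reads
\[
x=d^{3/2}\sqrt\vartheta\,\bigl(1-\tfrac23\vartheta\bigr).
\]
The function $\sqrt\vartheta(1-\frac23\vartheta)$ attains its maximum $\sqrt2/3$ only at $\vartheta=1/2$, and equals $1/3$ at $\vartheta=1$. Hence $d\ge\rho$, with equality when $\theta=Z^2=\rho/2$. Moreover, as $x\to\infty$, the relation $d\sim\rho$ forces $Z^2\sim\rho/2$, whereas $d\sim2^{1/3}\rho$ if $\theta$ stays bounded.

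For $Z\ge0$ we have $J(Z)\le e^{-\mu Z^2}$, and $J(Z)\sim e^{-\mu Z^2}/(2\sqrt{\pi\mu}\,Z)$ as $Z\to\infty$. Thus $\Pf\ge d$ for $x\geq0$, and $\Pf=d+\frac1c\log(2\pi cZ^2)+o(1)$ as $Z\to\infty$. Testing with $\theta=\rho/2$ shows that any minimizer of $\Pf(x,\cdot)$ satisfies $d\le\rho+O(\log\rho)$, hence $Z^2\sim\rho/2$. Therefore, as $x\to\infty$,
\begin{equation}\label{eq:min}
\min_\theta\Pf=\rho+\frac1c\log(\pi c\rho)+o(1),\qquad \min_\theta\Pl=\rho+\frac2c\log\rho .
\end{equation}

\emph{Step 2: the expansion.} Assume \eqref{eq:N}. Let $\Phi$ be $\Pf$ or $\Pl$, let $\Phi-s_1$ be a lower phase and $\Phi-s_2$ an upper phase, and put $\varphi(x)=\min_\theta\Phi(x,\theta)$. Consider the points with $x>0$ and $\rho(x)\ge0.9\,ct$. If $\theta$ is bounded and $t$ is large, then $\Phi\ge d\ge1.1\,ct$ at such points, by Step 1. So $\theta+|\Phi-ct|\to\infty$ uniformly on this set, and there
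\[
U(\varphi(x)-ct-s_1)-o(1)\le\sup_\theta u(t,x,\theta)\le U(\varphi(x)-ct-s_2)+o(1).
\]
Since $\varphi$ is continuous and increasing for $x>0$, we obtain
\[
s_1-o(1)\le\varphi(X_m(t))-ct-U^{-1}(m)\le s_2+o(1).
\]
By \eqref{eq:min}, $\rho=\rho(X_m(t))$ is $ct+O(\log t)$, so we may replace $\log\rho$ by $\log(ct)$ in \eqref{eq:min}. Finally,
\[
X_m(t)=\frac{\sqrt2}{3}\rho^{3/2}=\frac{\sqrt2}{3}(ct)^{3/2}+\sqrt{\frac{ct}2}\,(\rho-ct)+o(1).
\]
With Proposition~\ref{prop:main}, this gives \eqref{eq:expansion}, (i) and (ii).

\emph{Step 3: the leading order without \eqref{eq:N}.} Extend $f$ by zero. For small $\eps$, the strict signs in \eqref{eq:B} allow us to choose $f_\eps^\pm$ on $[\pm\eps,1\pm\eps]$ such that $f^\pm_\eps(\cdot\pm\eps)$ satisfy \eqref{eq:B} and \eqref{eq:N}, the Lipschitz constants stay bounded, and
\[
0\le\pm(f_\eps^\pm-f)\le o(1)\qquad\text{uniformly as }\eps\to0.
\]
Their speeds $c^\pm_\eps$ are positive and bounded. Let $\bar c\ge0$ be a limit point. Normalize the corresponding profiles to take the value $\beta/2$ at $0$. A subsequence converges to a monotone wave $W$ for $f$, with speed $\bar c$, connecting $\beta$ or $1$ to $0$. The first case would give $\bar c\int (W')^2=\int_0^\beta f<0$. Hence $W$ connects $1$ to $0$, and $\bar c=c$. Thus $c_\eps^\pm\to c$.

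The solution for $f^+_\eps$ with datum $\eps+\1_{(-\infty,R']\times[\ut,R']}$ lies above $u$ if $R'\ge R$. After subtracting $\eps$, this datum is front-like for large $R'$. Next, consider the solution for $f_\eps^-$ with datum $-\eps+\1_Q$. By Lemma~\ref{lem:rough}(b) below, there is a compact set $Q$ for which this datum is localized, after adding $\eps$. At some time, $u\ge1-\eps$ on a translate of $Q$ in $x$. This holds by definition for localized data, and by Lemma~\ref{lem:finite}(b) for front-like data. So $u$ lies above a translate of the second solution. We apply Step 2 to both solutions and let $\eps\to0$ to get \eqref{eq:first}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:BH}}]
By comparison, it suffices to consider $f=f_\alpha$ and $u_0=\1_{\R^-\times[\ut,(1+\lambda)\ut]}$. Let $v_0=\1_{[\ut,(1+\lambda)\ut]}$, and reflect \eqref{eq:1d} about $\ut$. If $\lambda\ut>\ell_\alpha$, then $u_0$ is front-like, and \eqref{eq:first} gives the stated bound with equality. If $\lambda\ut\le\ell_\alpha$, then $u\le v$ shows that the level sets close to $1$ are empty for large $t$.
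\end{proof}

\section{Building the sub- and super-solutions along a phase}\label{sec:barriers}

From now on, \eqref{eq:B} and \eqref{eq:N} hold. The comparison principle is valid for bounded sub- and super-solutions of \eqref{eq:main}: the usual proof applies with the penalization $e^{Ct}(1+x^2+(\theta-\ut-1)^2)$. At $\theta=\ut$, a sub-solution must have a non-negative $\theta$-derivative, and a super-solution a non-positive one.

Let $M,\ell\ge1$. A continuous function $\Phi$ on $\Omega$ is \emph{$(M,\ell)$-admissible} if it is smooth on $\{\Phi>\ell\}$ and if, on this set, $a=|\nabla\Phi|^2-1$ satisfies
\begin{equation}\label{eq:adm}
|a|\le\frac M\Phi,\qquad |\nabla a|+|La|+|L\Phi-\mu a|\le\frac M{\Phi^{3/2}},\qquad |\Phi_\theta+1|\le\frac{M\theta}\Phi .
\end{equation}
The last condition says that, at low traits, the front moves straight down towards the boundary. If $\Phi$ is $(M,\ell)$-admissible, then
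\begin{equation}\label{eq:shift}
\Phi(\cdot+x_0,\cdot)-s\quad\text{is $(3M,\ell+2|s|)$-admissible for all }x_0,s\in\R.
\end{equation}

\begin{prop}\label{prop:stab}
There are $\eps_0,C_0>0$, depending only on $f$, such that for all $M\ge1$, $A\ge0$ and $\eps\in(0,\eps_0]$ there is $T_0$ with the following property. Let $T\ge T_0$, let $\Phi$ be $(M,cT-\sqrt T)$-admissible, and let $0\le u\le1$ solve \eqref{eq:main} with initial time $T$.
\begin{itemize}
\item[(i)] If $u(T,\cdot)\ge U(\Phi-cT)-\eps$ on $\Omega$, then $\Phi+C_0\eps$ is a lower phase.
\item[(ii)] If $u(T,\cdot)\le U(\Phi-cT)+\eps$ on $\{\theta+|\Phi-cT|\ge A\}$, then $\Phi-C_0\eps$ is an upper phase.
\end{itemize}
\end{prop}

It is essential that $T_0$ depends on $\Phi$ only through $M$, because we shall choose $\Phi$ after $T$.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:stab}}]
\emph{Step 1: constants.} Extend $f$ to a $C^1$ function which is affine on $(-\infty,0]$ and on $[1,\infty)$, and let $F=\sup|f'|$. Since $0$ and $1$ are hyperbolic saddles of the equation for $U$, there are $\nu,C_U>0$ with
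\[
|U(z)-\1_{z<0}|+|U'(z)|\le C_Ue^{-\nu|z|},\qquad |U''|\le C_U|U'|.
\]
Choose $\delta_0,\omega>0$ such that $f'\le-\omega$ outside $(4\delta_0,1-4\delta_0)$. As $|U'|$ is bounded below where $\delta_0\le U\le1-\delta_0$, there is $K_0$ such that
\begin{equation}\label{eq:gap}
\pm\bigl(f(U(z)\pm r)-f(U(z))\bigr)\le(K_0|U'(z)|-\omega)\,r\qquad\text{for }0\le r\le3\delta_0,\ z\in[-\infty,\infty].
\end{equation}
Set $\eps_0=\delta_0/3$, $C_0=3K_0/\omega$ and, for $t\ge T$,
\[
q(t)=2\eps e^{-\omega(t-T)}+t^{-9/8},\qquad p(t)=K_0\int_T^tq .
\]
We always take $T$ large. Then
\begin{equation}\label{eq:q}
q\le\delta_0,\qquad 0\le p\le C_0\eps,\qquad q'+\omega q\ge\tfrac\omega2t^{-9/8}.
\end{equation}
Below, the constants in $O(\cdot)$ depend only on $f$, $\ut$, $M$ and $A$.

\emph{Step 2: an approximate solution.} Let $\zeta=\Phi-ct$. The bounds \eqref{eq:adm} hold wherever $t\ge T$ and $\zeta\ge-t^{1/4}$, and there $\Phi\ge ct/2$. On the strip $\cS=\{t\ge T,\ |\zeta|<t^{1/4}\}$, define
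\[
\xi=(1-a/2)\,\zeta .
\]
Then $\xi=\zeta+O(t^{-3/4})$ and $\nabla\xi=(1-a/2)\nabla\Phi+O(t^{-5/4})$. Since $c=2\mu$,
\begin{equation}\label{eq:xi}
\begin{aligned}
\xi_t-L\xi+c&=\mu a-L\Phi+\tfrac12aL\Phi+\nabla a\cdot\nabla\Phi+\tfrac12\zeta La=O(t^{-5/4}),\\
|\nabla\xi|^2&=(1-a/2)^2(1+a)+O(t^{-5/4})=1+O(t^{-5/4}).
\end{aligned}
\end{equation}

We now cut off the tails of $U$. Let $\chi$ be smooth, even, non-increasing on $\R^+$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Put
\[
V(t,z)=\1_{z<0}+\chi(zt^{-1/4})\bigl(U(z)-\1_{z<0}\bigr).
\]
Then $-Ce^{-\nu|z|}\le V_z\le0$, and $V_t$, $V-U$, $V_z-U'$ and $V_{zz}-U''$ are all $O(t^{-2})$.

Let $\sigma$ be a function such that $\sigma$, $\sigma_t$, $\nabla\sigma$ and $L\sigma$ are $O(1)$. Define
\[
w^\sigma=V(t,\xi+\sigma)\ \text{ in }\cS,\qquad w^\sigma=\1_{\zeta<0}\ \text{ outside }\cS.
\]
The two formulas agree near $|\zeta|=t^{1/4}$. Moreover $w^\sigma=U(\zeta+\sigma)+O(t^{-3/4})$. By \eqref{eq:xi},
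\begin{equation}\label{eq:w}
w^\sigma_t-Lw^\sigma=f(U)+U'\,(\sigma_t-L\sigma)-U''\,\bigl(2\nabla\xi\cdot\nabla\sigma+|\nabla\sigma|^2\bigr)+O(t^{-5/4}).
\end{equation}
Here and below, $U$ and its derivatives are evaluated at $\xi+\sigma$ in $\cS$, and at $\pm\infty$ outside $\cS$. We write $\cN[w]=w_t-Lw-f(w)$.

\emph{Step 3: the sub-solution.} Let $\underline u=w^p-q$. By \eqref{eq:gap}, \eqref{eq:q} and \eqref{eq:w},
\[
\cN[\underline u]\le-K_0q|U'|-q'+(K_0|U'|-\omega)q+O(t^{-5/4})\le0.
\]
On $\cS\cap\{\theta=\ut\}$ we have $\xi_\theta=-1+O(1/t)$. Hence $\underline u_\theta\ge0$ at $\theta=\ut$. Finally, $\underline u(T,\cdot)\le U(\Phi-cT)-\eps$. In case (i), we conclude that $u\ge\underline u\ge U(\zeta+C_0\eps)-o(1)$, as claimed.

\emph{Step 4: the super-solution.} The function $w^{-p}+q$ has a $\theta$-derivative of the wrong sign at the boundary. We correct this by a term which fills the low traits shortly before the front arrives. Let $N=\max(\nu,4F/c)$ and $K=4K_0/(c\nu)$, and fix $\delta\in(0,1)$ such that
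\begin{equation}\label{eq:delta}
4N\delta^2\le c/4,\qquad C_U(8\delta+4KN\delta^2)\le c/4.
\end{equation}
For a constant $B=B(f,\ut,A)$ to be chosen in Step 5, set
\[
g=G(\eta),\qquad \eta=\zeta+(1+\delta)\theta-B,\qquad G(\eta)=\delta_0\bigl(e^{-\nu\eta}+e^{-N\eta}\bigr).
\]
We have $G'<0$ and
\begin{equation}\label{eq:G}
\nu G\le|G'|\le NG,\qquad G''\le N|G'|,\qquad |G'|\ge\tfrac12NG\ \text{ if }G>2\delta_0.
\end{equation}
Let $\sigma=-p-Kg$, and define the continuous function
\[
\overline u=\min(1,\,w^\sigma+q+g)\ \text{ where }g<1,\qquad \overline u=1\ \text{ where }g\ge1.
\]
Since $u\le1$, we need to check the differential inequalities only on $\{\overline u<1\}$. On this set, $g<1$ and $\zeta>-t^{1/4}$, so that $\sigma$ has the bounds required in Step 2.

If $\theta+\zeta\ge t^{1/4}$, then $g$, $g_t$, $\nabla g$ and $Lg$ are $O(t^{-2})$. As in Step 3, we get
\[
\cN[\overline u]\ge q'+\omega q-O(t^{-5/4})\ge0 .
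\]

If $\theta+\zeta<t^{1/4}$, the point lies in $\cS$ and $\theta<2t^{1/4}$. By \eqref{eq:adm}, $\Phi_\theta=-1+o(1)$ and $|\nabla\Phi|=1+o(1)$, so $\nabla\Phi=(0,-1)+o(1)$. Hence
\[
|\nabla\eta|\le2\delta,\qquad|\nabla\xi|\le2,\qquad|L\eta|=|L\Phi|\le c/4 .
\]
Using \eqref{eq:delta} and \eqref{eq:G}, we find
\[
g_t-Lg\ge\tfrac c2|G'|,\qquad |U''|\,\bigl|2\nabla\xi\cdot\nabla\sigma+|\nabla\sigma|^2\bigr|\le\tfrac c4K|G'|\,|U'| .
\]
Since $\frac c4K|G'|\ge K_0g$, it follows from \eqref{eq:w} that
\[
\cN[\overline u]\ge K_0|U'|(q+g)+q'+\tfrac c2|G'|-\bigl[f(U+q+g)-f(U)\bigr]-O(t^{-5/4}).
\]
If $g\le2\delta_0$, the bracket is at most $(K_0|U'|-\omega)(q+g)$. If $g>2\delta_0$, it is at most $(K_0|U'|-\omega)q+Fg$, and $Fg\le\frac c2|G'|$. In both cases $\cN[\overline u]\ge q'+\omega q-O(t^{-5/4})\ge0$.

\emph{Step 5: boundary and initial conditions.} On $\{\overline u<1,\ \theta=\ut\}$ we have $\eta_\theta\ge\delta/2$, so
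\[
g_\theta\le-\tfrac12\delta\nu\delta_0\,e^{\nu(B-2\ut)}e^{-\nu\zeta}.
\]
Outside $\cS$ we have $w^\sigma_\theta=0$. Inside $\cS$, since $V_z\le0$ and $g_\theta\le0$,
\[
w^\sigma_\theta=V_z\,(\xi_\theta-Kg_\theta)\le2|V_z|\le C_1e^{-\nu\zeta}.
\]
Here $C_1$ depends only on $f$, because $\xi+\sigma\ge\zeta-1-C_0\eps_0-K$. We fix $B$ so large that these bounds give $\overline u_\theta\le0$, and that $G(2A-B)\ge1$.

At time $T$, we then have $\overline u=1$ where $\theta+|\zeta|<A$. We also have $\overline u\ge\min(1,U(\zeta)+\eps)$ everywhere. In case (ii), the comparison principle gives $u\le\overline u$ for all $t\ge T$.

To conclude, take a sequence along which $t\to\infty$ and $\theta+|\zeta|\to\infty$, and pass to a subsequence. If $\zeta\to-\infty$, then $U(\zeta-C_0\eps)\to1$. If $\zeta$ is bounded below, then $\eta\to\infty$ and $g\to0$. In both cases $u\le U(\zeta-C_0\eps)+o(1)$, which proves (ii).
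\end{proof}

\section{Lemmas about the phases}\label{sec:phases}

Differentiating \eqref{eq:Z} gives
\begin{equation}\label{eq:der}
Z_x=\frac1d,\qquad Z_\theta=-\frac Zd,\qquad d_x=\frac{2Z}d,\qquad d_\theta=\frac{2\theta}d-1.
\end{equation}
Hence $|\nabla Z|^2=1/d$ and $LZ=d^{-2}\bigl(-\theta d_x+Z(1+d_\theta)\bigr)=0$. Using $d=\theta+Z^2$, we deduce
\begin{equation}\label{eq:id}
\nabla Z\cdot\nabla d=\frac Zd,\qquad|\nabla d|=1,\qquad Ld=\frac2d,\qquad L\Bigl(\frac1d\Bigr)=0.
\end{equation}

For front-like data, we use the family
\[
\Psi_b=\theta+h_b(Z),\qquad h_b=-\frac1\mu\log\bigl(J+b(1-J)\bigr),\qquad b\ge0.
\]
It contains $\Psi_0=\Pf$ and $\Psi_1=\theta$.

\begin{lem}\label{lem:front}
For each $b\ge0$, the function $\Psi_b$ is $(M,1)$-admissible for some $M$. For each $x_0$, we have $\Psi_b(x+x_0,\theta)-\Psi_b(x,\theta)\to0$ as $|x|+\theta\to\infty$.
\end{lem}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:front}}]
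Write $h=h_b$. If $b>0$, or if $b=0$ and $Z\le0$, then $h$, all its derivatives, and $Zh'$ are bounded. If $b=0$ and $Z\ge0$, then
\[
h(Z)=Z^2-\frac1\mu\log I(Z),\qquad I(Z)=\sqrt{\mu/\pi}\int_0^\infty e^{-\mu y^2-2\mu Zy}\,dy .
\]
Since $|I^{(j)}|$ is comparable to $(1+Z)^{-j-1}$, we have $(h-Z^2)^{(j)}=O((1+Z)^{-j})$ for $j\ge1$. In all cases, $h''$, $h'''$ and $h''''$ are bounded and $\Psi_b\le Cd$. Also $|\partial_x\Psi_b|=|h'|/d\le Cd^{-1/2}$, which gives the second claim.

The equation $J''=-2\mu ZJ'$ gives $h''=\mu h'(h'-2Z)$. Therefore
\[
a=\frac{h'(h'-2Z)}d=\frac{h''}{\mu d},\qquad L\Psi_b=\frac{h''}d=\mu a .
\]
By \eqref{eq:id} and $Z^2\le d$,
\[
\mu\nabla a=\frac{h'''\nabla Z}{d}-\frac{h''\nabla d}{d^2}=O(d^{-3/2}),\qquad \mu La=\frac{h''''}{d^2}-\frac{2Zh'''}{d^3}=O(d^{-2}).
\]
It remains to bound $\partial_\theta\Psi_b+1=2-Zh'/d$. If $b=0$ and $Z\ge0$, this is $2\theta/d+O(1/d)=O(\theta/d)$. In the other cases it is bounded, which suffices because $\Psi_b\le C\theta$.
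\end{proof}

For localized data, we show that a perturbation of the phase depending on $Z$ is eventually replaced by a Gaussian average.

\begin{lem}\label{lem:average}
The function $\Pl$ is $(M,1)$-admissible for some $M$. Moreover, let $k_0\in C^\infty(\R)$ be constant outside a compact set, let $t_n\to\infty$, and set
\[
\widetilde\Phi=\Pl+k_0(Z),\qquad \langle k_0\rangle=-\frac1\mu\log\Bigl(\sqrt{\mu/\pi}\int_\R e^{-\mu k_0(y)-\mu y^2}dy\Bigr).
\]
\begin{itemize}
\item[(i)] If $u(t_n,\cdot)\ge U(\widetilde\Phi-ct_n)-o(1)$ uniformly on $\Omega$, then $\Pl+\langle k_0\rangle$ is a lower phase.
\item[(ii)] Suppose that for every $\eps>0$ there is $A$ such that $u(t_n,\cdot)\le U(\widetilde\Phi-ct_n)+\eps$ on $\{\theta+|\widetilde\Phi-ct_n|\ge A\}$ for large $n$. Then $\Pl+\langle k_0\rangle$ is an upper phase.
\end{itemize}
\end{lem}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:average}}]
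Let $e^{-\mu k(\tau,y)}$ be the bounded solution of the heat equation with datum $e^{-\mu k_0}$. Then
\begin{equation}\label{eq:k}
k_\tau=k_{yy}-\mu k_y^2,\qquad k\bigl(\tfrac1{4\mu},0\bigr)=\langle k_0\rangle .
\end{equation}
For $0\le\tau\le1/(4\mu)$, the function $k$ is bounded and all its derivatives decay rapidly in $y$, uniformly in $\tau$. For $D\ge1$, define
\[
\Phi^D=\Pl+k(\tau,y),\qquad r=\frac Dd,\qquad \tau=\frac{(1-r^2)_+}{4\mu},\qquad y=rZ .
\]

We claim that $\Phi^D$ satisfies the bounds \eqref{eq:adm} on $\{d>D\}$, with $d$ in place of $\Phi$ in the denominators and with $M$ independent of $D$. On this set, $\nabla r=-(r/d)\nabla d$ and $Lr=0$. By \eqref{eq:id},
\[
\nabla\tau=\frac{r^2}{2\mu d}\nabla d,\quad L\tau=O(d^{-2}),\quad \nabla y\cdot\nabla d=0,\quad|\nabla y|^2=\frac{r^2}d-\frac{y^2}{d^2},\quad Ly=-\frac{2y}{d^2}.
\]
In particular, if $P(r,y)$ and its derivatives are bounded on $[0,1]\times\R$, then $\nabla P=O(d^{-1/2})$ and $LP=O(d^{-1})$. With $P_1=(2+r^2k_\tau)/(2\mu)$, we have
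\[
\nabla\Phi^D=\Bigl(1+\frac{P_1}d\Bigr)\nabla d+k_y\nabla y,\qquad a=\frac{2P_1+r^2k_y^2}d+\frac{P_1^2-y^2k_y^2}{d^2}.
\]
Both numerators are functions $P$ of this type. Hence $a=O(d^{-1})$, $\nabla a=O(d^{-3/2})$ and $La=O(d^{-2})$. Next, $L\Phi^D=(2+r^2k_{yy})/d+O(d^{-2})$, so that \eqref{eq:k} gives
\[
L\Phi^D-\mu a=\frac{r^2}d\bigl(k_{yy}-k_\tau-\mu k_y^2\bigr)+O(d^{-2})=O(d^{-2}).
\]
Finally, by \eqref{eq:der},
\[
\Phi^D_\theta=\Bigl(1+\frac{P_1}d\Bigr)\Bigl(\frac{2\theta}d-1\Bigr)-\frac{2\theta yk_y}{d^2}=-1+O(\theta/d).
\]
This proves the claim. Taking $k_0=0$ and $D=1$ shows that $\Pl$ is admissible.

Now let $D_n=ct_n-2\sqrt{t_n}$. For large $n$, the inequality $\Phi^{D_n}>ct_n-\sqrt{t_n}$ implies $d>D_n$ and $\Phi^{D_n}\le2d$. So $\Phi^{D_n}$ is $(M,ct_n-\sqrt{t_n})$-admissible, with $M$ independent of $n$. Moreover, $\Phi^{D_n}-\widetilde\Phi$ is uniformly bounded, and
\[
\sup_\Omega\bigl|U(\Phi^{D_n}-ct_n)-U(\widetilde\Phi-ct_n)\bigr|\to0 .
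\]
Indeed, where $|d-ct_n|\le\sqrt{t_n}$ we have $r\to1$ and $\tau\to0$. Hence $k(\tau,rZ)-k_0(Z)\to0$ uniformly there, since $k_\tau$ and $yk_y$ are bounded. Elsewhere, the two arguments of $U$ are large and have the same sign.

Given $\eps\le\eps_0$, we may thus apply Proposition~\ref{prop:stab} with $T=t_n$ for one large $n$. It shows that $\Phi^{D_n}+C_0\eps$ is a lower phase in case (i), and that $\Phi^{D_n}-C_0\eps$ is an upper phase in case (ii). For this fixed $n$, we have $\tau\to1/(4\mu)$ and $|y|\le D_nd^{-1/2}\to0$ as $d\to\infty$. Hence $\Phi^{D_n}-\Pl\to\langle k_0\rangle$ at infinity, and we may replace $\Phi^{D_n}$ by $\Pl+\langle k_0\rangle$. We conclude by letting $\eps\to0$.
\end{proof}

\section{Convergence to the travelling wave: Proof of Proposition~\ref{prop:main}}\label{sec:convergence}

We need two preliminary lemmas. The first one does not use \eqref{eq:N}.

\begin{lem}\label{lem:finite}
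Fix $T>0$.
\begin{itemize}
\item[(a)] $u(T,x,\theta)\to0$ as $x_++\theta\to\infty$.
\item[(b)] If $u_0$ is front-like, then $u(T,x,\cdot)\ge v(T,\cdot)-o(1)$ uniformly on $\Theta$ as $x\to-\infty$. If $u_0$ has limit $v_0$, then $u(T,x,\cdot)\to v(T,\cdot)$ uniformly.
\item[(c)] $u(T,x,\theta)$ is non-increasing in $x$ for $x\ge R$.
\end{itemize}
\end{lem}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:finite}}]
If $F$ is the Lipschitz constant of $f$, then $u,v\le e^{(F+1)t+R-\theta}$. It is therefore enough to prove (a) and (b) for bounded $\theta$. Let $|x_n|\to\infty$. By parabolic regularity, a subsequence of $u(\cdot,\cdot+x_n,\cdot)$ converges locally uniformly in $\{t>0\}$ to the solution whose datum is the weak-$*$ limit of $u_0(\cdot+x_n,\cdot)$. This limit is $0$ if $x_n\to+\infty$. If $x_n\to-\infty$, it is at least $v_0$ in the first case of (b), and equal to $v_0$ in the second. This proves (a) and (b).

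For $x_0\ge R$, the comparison principle on $\{x>x_0\}$ gives $u(t,x,\theta)\le u(t,2x_0-x,\theta)$. This proves (c).
\end{proof}

\begin{lem}\label{lem:rough}
\begin{itemize}
\item[(a)] If $\Phi$ is $(M,1)$-admissible and bounded above on the support of $u_0$, then $\Phi-s$ is an upper phase for some $s$.
\item[(b)] There is a compact set $Q\subset\Omega$ such that, if $u(t_1,\cdot)\ge1-\eps_0$ on $Q$ for some $t_1\ge0$, then $\Pl-s$ is a lower phase for some $s$. In particular, $u\to1$ locally uniformly.
\end{itemize}
\end{lem}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:rough}}]
For large $T$ we have $u_0\le U(\Phi-cT)+\eps_0$. Proposition~\ref{prop:stab}(ii), applied to $u(t-T,\cdot)$, gives (a). For (b), fix a large $T$, let $Q=\{U(\Pl-cT)\ge\eps_0\}$, and apply Proposition~\ref{prop:stab}(i) to $u(t-T+t_1,\cdot)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:main}(a)}]
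Write $s_*=s(v_0)$. We use the following consequence of Proposition~\ref{prop:stab}, \eqref{eq:shift} and Lemma~\ref{lem:front}. Suppose that for every $\eps>0$ and every large $T$ there is $x_0$ such that
\begin{equation}\label{eq:crit}
u(T,x,\theta)\le U\bigl(\Psi_b(x+x_0,\theta)-s_*-cT\bigr)+\eps\qquad\text{on }\Omega.
\end{equation}
Then $\Psi_b-s_*$ is an upper phase. Indeed, $T_0$ does not depend on $x_0$, and the translation changes $\Psi_b$ by a function that vanishes at infinity. Likewise, the reverse inequality with $-\eps$ yields a lower phase.

\emph{Step 1: the lower phase.} Let $T$ be large. By \eqref{eq:FM} and Lemma~\ref{lem:finite}(b), there is $x_1$ such that
\[
u(T,x,\theta)\ge U(\theta-s_*-cT)-\eps\qquad\text{for }x\le x_1 .
\]
We have $\Psi_0\ge\theta$ everywhere, and $\Psi_0(x+x_0,\theta)\to\infty$ uniformly on $\{x\ge x_1\}$ as $x_0\to+\infty$. So the reverse of \eqref{eq:crit} holds for $b=0$ and large $x_0$, and $\Pf-s_*$ is a lower phase.

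Since $\Pf$ is bounded on the support of $u_0$, Lemma~\ref{lem:rough}(a) shows that some shift of $\Pf$ is an upper phase. From now on, we assume that $u_0$ has limit $v_0$.

\emph{Step 2: $\theta-s_*$ is an upper phase.} For phases at bounded distance from $\theta$, the condition $\theta+|\Phi-ct|\ge A$ holds on all of $\Omega$ when $t$ is large. By Lemma~\ref{lem:rough}(a), there is a smallest $\bar s\ge s_*$ such that $\theta-\bar s$ is an upper phase. Suppose that $\bar s>s_*$, and let $b=e^{\mu(\bar s-s_*)}>1$. Then $h_b$ decreases from $0$ to $s_*-\bar s$.

For large $T$, we have $u(T,\cdot)\le U(\theta-\bar s-cT)+\eps/2$ on $\Omega$. By \eqref{eq:FM} and Lemma~\ref{lem:finite}(b), we also have $u(T,\cdot)\le U(\theta-s_*-cT)+\eps$ on some set $\{x\le x_1\}$. Since $\Psi_b\le\theta$, the second bound gives \eqref{eq:crit} for $x\le x_1$. For $x\ge x_1$ we use the first bound. It is at most $\eps$ when $\theta$ is large. For bounded $\theta$, we have $\Psi_b(x+x_0,\theta)-s_*\to\theta-\bar s$ uniformly as $x_0\to+\infty$. Hence \eqref{eq:crit} holds for large $x_0$, and $\Psi_b-s_*$ is an upper phase.

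Since $\Psi_b$ decreases in $x$, Lemma~\ref{lem:finite}(c) now gives, uniformly on $\Omega$,
\[
u(t,x,\theta)\le u(t,\min(x,R),\theta)\le U\bigl(\Psi_b(R,\theta)-s_*-ct\bigr)+o(1).
\]
As $\theta\to\infty$, we have $\Psi_b(R,\theta)-\theta\to h_b(0)$. Thus $\theta-(s_*-h_b(0))$ is an upper phase. But $s_*<s_*-h_b(0)<\bar s$, which contradicts the choice of $\bar s$.

\emph{Step 3: the upper phase.} By Step 2, $u(T,\cdot)\le U(\theta-s_*-cT)+\eps/2$ on $\Omega$ for large $T$. By Lemma~\ref{lem:finite}(a), $u(T,\cdot)\le\eps$ outside some set $\{x\le R_1,\ \theta\le R_1\}$. On this set, $\Psi_0(x+x_0,\theta)\to\theta$ uniformly as $x_0\to-\infty$. Hence \eqref{eq:crit} holds with $b=0$, and $\Pf-s_*$ is an upper phase.
\end{proof}

For localized data, there is no one-dimensional problem to identify the shift. We use the following case of \cite[Theorem 3.1]{BeH}: \emph{a solution of $w_t=w_{XX}+w_{YY}+f(w)$ on $\R\times\R^2$ which lies between two translates of $U(Y-ct)$ is itself such a translate.}

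\begin{proof}[{\bf Proof of Proposition~\ref{prop:main}(b)}]
Increase $R$ so that $u_0=0$ for $|x|>R$. By Lemma~\ref{lem:rough}, $\Pl-s_1$ is a lower phase for some $s_1$, and $\Pl-s$ is an upper phase for some $s$. Any such $s$ is at least $s_1$, as one sees on the line $x=0$. Let $s_*$ be the smallest one, and put $\zeta=\Pl-ct-s_*$.

\emph{Step 1: $u-U(\zeta)\to0$ uniformly on sets where $Z$ is bounded.} Take a sequence $(t_n,x_n,\theta_n)$ with $t_n\to\infty$, along which $Z\to Z_\infty\in\R$ and $\zeta\to\zeta_\infty\in[-\infty,\infty]$. If $\zeta_\infty$ is infinite, the lower and upper phases give the result. Otherwise $\theta_n\sim ct_n$. By the symmetry $x\mapsto-x$, we may assume that $x_n\ge0$. Along a subsequence,
\[
u\bigl(t_n+t,\ x_n+\sqrt{\theta_n}X,\ \theta_n+Y\bigr)\to w(t,X,Y)
\]
locally uniformly, where $w_t=w_{XX}+w_{YY}+f(w)$ on $\R\times\R^2$. By \eqref{eq:der}, $\zeta\to\zeta_\infty+Y-ct$ in these variables. So $w$ lies between $U(\zeta_\infty+Y-ct+s_*-s_1)$ and $U(\zeta_\infty+Y-ct)$. It follows that
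\[
w=U(\zeta_\infty+Y-ct+\sigma)\qquad\text{for some }\sigma\ge0 .
\]
We must show that $\sigma=0$.

Suppose that $\sigma>0$. Choose a non-trivial compact interval $\mathcal I\subset(Z_\infty,\infty)$ on which $Z^2\le Z_\infty^2+\sigma/2$. We claim that
\begin{equation}\label{eq:gain}
u(t_n,\cdot)\le U(\zeta+\sigma/2)+o(1)\qquad\text{uniformly on }\{Z\in\mathcal I\}.
\end{equation}
Consider points $(t_n,x_n',\theta_n')$ along which $Z\to Z'\in\mathcal I$ and $\zeta\to\zeta'$. If $\zeta'$ is infinite, the upper phase gives the bound. If it is finite, the definitions of $\Pl$ and $Z$ give
\[
\theta_n'-\theta_n\to\zeta'-\zeta_\infty-\bigl((Z')^2-Z_\infty^2\bigr),\qquad x_n'-x_n\sim(Z'-Z_\infty)\,\theta_n\to\infty .
\]
Hence, by Lemma~\ref{lem:finite}(c),
\[
u(t_n,x_n',\theta_n')\le u(t_n,x_n+R,\theta_n')\to U\bigl(\zeta'-(Z')^2+Z_\infty^2+\sigma\bigr)\le U(\zeta'+\sigma/2).
\]
This proves \eqref{eq:gain}.

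Let $k_0\not\equiv0$ be smooth and supported in $\mathcal I$, with $0\le k_0\le\sigma/2$. The hypothesis of Lemma~\ref{lem:average}(ii) holds for $k_0-s_*$: we use \eqref{eq:gain} where $Z\in\mathcal I$, and the upper phase $\Pl-s_*$ elsewhere. So $\Pl-s_*+\langle k_0\rangle$ is an upper phase. Since $\langle k_0\rangle>0$, this contradicts the choice of $s_*$. Thus $\sigma=0$.

\emph{Step 2: the lower phase.} For $j\ge1$, let $k_j\ge0$ be smooth, bounded by $s_*-s_1$, equal to $0$ on $[-j,j]$ and equal to $s_*-s_1$ outside $[-j-1,j+1]$. We use Step 1 where $|Z|\le j+1$, and the lower phase $\Pl-s_1$ elsewhere, to obtain
\[
u(t,\cdot)\ge U(\zeta+k_j(Z))-o(1)\qquad\text{uniformly on }\Omega .
\]
By Lemma~\ref{lem:average}(i), $\Pl-s_*+\langle k_j\rangle$ is a lower phase. Since $\langle k_j\rangle\to0$ as $j\to\infty$, so is $\Pl-s_*$.
\end{proof}

\end{document}
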